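\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ZM}{\mathbb{Z}M}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\numberwithin{equation}{section}

\title[One-relator monoids are of type $\FP_\infty$]
{A short proof that one-relator monoids\\ are of type $\FP_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{20M50, 20M05, 20J05, 57M07}
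\keywords{One-relator monoid, homological finiteness property, relation
module, cohomological dimension}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gray and Steinberg
that every one-relator monoid $\lb A\mid u=v\rb$ is of type $\FP_\infty$.
It needs no compression, no structure theory of special monoids and no theorem
about one-relator groups. If one side of the relation is both a prefix and a
suffix of the other, we find the relation module by counting cycles in a graph.
Otherwise we show that the monoid ring is an iterated extension of finitely
many copies of the relation module. It follows as well that the cohomological
dimension of a one-relator monoid is either at most $2$ or infinite, as Gray
and Steinberg suspected.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Magnus~\cite{Magnus} solved the word problem for one-relator groups in 1932.
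The same problem for one-relator monoids $\lb A\mid u=v\rb$ is still open,
although many cases were settled by Adjan~\cite{Adjan},
Lallement~\cite{Lallement}, and Adjan and Oganesyan~\cite{AO};
see~\cite{NB} for a survey. One way to solve it would be to find a finite
complete rewriting system for every such monoid. By the Anick--Groves--Squier
theorem~\cite{Anick,BrownRewriting}, only monoids of type $\FP_\infty$ can have
such a system. One-relator groups are of this type by Lyndon's Identity
Theorem~\cite{Lyndon}. Kobayashi~\cite{Kob98,Kob00} showed that one-relator
monoids are of type $\FP_3$ and asked about the higher dimensions. His question
was answered by Gray and Steinberg~\cite{GS}.

\begin{theorema}[Gray and Steinberg]
For any finite alphabet $A$ and any $u,v\in A^*$, the monoid
$\lb A\mid u=v\rb$ is of type $\FP_\infty$.
\end{theorema}

The proof in~\cite{GS}, which is the only one we know of, compresses the
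relation to a shorter one and compares the two monoids by means of local
divisors and equivariant CW complexes. It has two base cases. The first, that of
special monoids $\lb A\mid u=1\rb$, is treated in~\cite{GS2} using the structure
theory of these monoids and Lyndon's theorem. The second rests on an asphericity
theorem of Kobayashi. An injectivity lemma proved with monoid pictures and a
double induction then complete the argument.

The purpose of this paper is to prove Theorem~A without any of these tools. We
work with the given presentation throughout, and assume only textbook
homological algebra. There are two main combinatorial steps,
Lemmas~\ref{l:count} and~\ref{l:identities}, and both are proved in full.

The method also determines which one-relator monoids have finite cohomological
dimension. Call a word, possibly empty, a \emph{border} of the relation $u=v$ if
it is a prefix and a suffix of both $u$ and $v$. A non-empty word is
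\emph{primitive} if it is not a proper power.

\begin{theoremb}
Let $M=\lb A\mid u=v\rb$ with $u\neq v$ and $|v|\leq|u|$, and let $z$ be the
longest border. Then $\cd(M)\leq 2$ if
\begin{itemize}
\item[(i)] $z=v$ and $u=vt$ with $t$ primitive; or
\item[(ii)] $z\neq v$ and $z$ is empty.
\end{itemize}
In every other case $\cd(M)=\infty$.
\end{theoremb}

Gray and Steinberg proved all of this except when $z\neq v$ and there are at
least two non-empty borders. In that case they obtained $\cd(M)\geq3$ and
suspected that the dimension is infinite~\cite[Section~9]{GS}.

Several of our ideas come from earlier work. The division into the cases $z=v$
and $z\neq v$ is that of~\cite{Kob00,GS}, and the plan of resolving the relation
module is taken from~\cite{GS}. There the relation module of a torsion-free
one-relator monoid is identified with the left ideal generated by $z$
\cite[Theorem~6.7]{GS}. The first step of the filtration in
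Theorem~\ref{t:structure}(2) below is also there, as
\cite[Proposition~8.5]{GS}. We reprove both results.

Lemma~\ref{l:count} is a version of Wise's $w$-cycles inequality. For graphs
immersed in a rose this is due to Wise for positive words, and to Helfer and
Wise~\cite{HW} and Louder and Wilton~\cite{LW} in general. Our graphs need not
be immersed, but the stacking argument of~\cite{LW}, which builds on Duncan and
Howie~\cite{DH}, adapts to them, with the lexicographic order serving as the
stacking. Our use of the inequality is modelled on the usual passage from
non-positive immersions to asphericity.

Lemma~\ref{l:identities} is a homological counterpart of Kobayashi's results on
homotopy bases~\cite{Kob98,Kob00}, and we claim no novelty for its statement.
Its proof descends from Adjan's cancellation argument~\cite{Adjan}, and the
device of comparing the common prefix of $u$ and $v$ with their common suffix
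goes back to~\cite{AO}. Solutions of $gf=fh$, for a relator $f$, play a similar
part in the work of Dicks~\cite{Dicks} on one-relator algebras.

Section~\ref{s:prelim} fixes notation, and Section~\ref{s:outline} states the
results in full and outlines the proof. The case $z=v$ occupies
Section~\ref{s:subspecial}. For $z\neq v$ we compute the relation module in
Section~\ref{s:relation} and filter the monoid ring in
Section~\ref{s:filtration}, which finishes the proof of Theorem~A. Theorem~B is
proved in Section~\ref{s:cd}.

\section{Preliminaries}\label{s:prelim}

Throughout, $M=\lb A\mid u=v\rb$ with $A$ finite and $|v|\leq|u|$. Except in the
statement of Theorem~\ref{t:A} we assume that $u\neq v$. Put
\[
F=\Z A^*,\qquad f=u-v,\qquad I=FfF,
\]
so that $\ZM=F/I$. The image of $\alpha\in F$ in $\ZM$ is written $[\alpha]$.
Modules are left modules unless we say otherwise.

\subsection*{Finiteness properties}
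A module is of \emph{type $\FP_j$}, where $0\leq j\leq\infty$, if it has a
projective resolution whose terms of degree at most $j$ are finitely generated.
By the horseshoe lemma this property is closed under extensions. A module of
type $\FP_j$ for all finite $j$ is of type $\FP_\infty$
\cite[Proposition~VIII.4.5]{Brown}. The monoid $M$ is of \emph{type
left-$\FP_\infty$} if the trivial $\ZM$-module $\Z$ is of type $\FP_\infty$. The
projective dimension of this module is the \emph{left cohomological dimension}
$\cd(M)$.

A \emph{left equivariant classifying space} for $M$ is a contractible CW complex
built by equivariantly attaching $M$-cells $Me\times B^j$, where $e\in M$ is
idempotent and $B^j$ is a ball. If there is one with finitely many $M$-cells in
each dimension, then $M$ is of \emph{type left-$\F_\infty$}. The least dimension
of such a space is the \emph{left geometric dimension}, and it is at least
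$\cd(M)$. A finitely presented monoid is of type left-$\F_\infty$ if and only if
it is of type left-$\FP_\infty$~\cite{GS1}. We use this general fact only to
restate Theorem~A topologically. The right-handed notions are the left-handed
ones for the opposite monoid, which is presented by reversing $u$ and $v$.

\subsection*{Two augmentations}
For $\tau\in\{0,1\}$ let $\pi_\tau\colon F\to\Z$ be the ring homomorphism
sending every letter to $\tau$, and let $\omega_\tau$ be its kernel. Then
$\omega_\tau$ is a free left $F$-module on the elements $a-\tau$ with $a\in A$.
This is clear for $\tau=0$, and follows for $\tau=1$ by applying the
automorphism $a\mapsto a-1$. If $J\subseteq\omega_\tau$ is a right ideal, then
$J\omega_\tau=\bigoplus_aJ(a-\tau)$, and so
$\omega_\tau/J\omega_\tau\cong(F/J)^A$. This gives an exact sequence
\begin{equation}\label{e:aug}
0\longrightarrow J/J\omega_\tau\longrightarrow(F/J)^A
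\xrightarrow{\ (\alpha_a)\mapsto\sum\alpha_a(a-\tau)\ }F/J
\longrightarrow\Z\longrightarrow0.
\end{equation}
When $J=I$ it is a sequence of $\ZM$-modules. The \emph{relation module}, in the
sense of Ivanov~\cite{Ivanov}, is $\R=I/I\omega_1$. Thus we have an exact
sequence
\begin{equation}\label{e:rel}
0\longrightarrow\R\longrightarrow\ZM^A\longrightarrow\ZM
\longrightarrow\Z\longrightarrow0.
\end{equation}

\subsection*{Approximations to the Cayley graph}
For $X\subseteq A^*$, let $\sim_X$ be the equivalence relation on $A^*$
generated by the pairs $(xuy,xvy)$ with $x\in X$ and $y\in A^*$. It is a right
congruence, and we write $\overline y$ for the class of $y$. Let $\Gamma_X$ be
the graph whose vertices are the classes, with an edge labelled $a$ from $p$ to
$pa$ for each class $p$ and letter $a$. For $X=A^*$ this is the right Cayley
graph $\Gamma$ of $M$. Let $c(p,y)$ be the $1$-chain of the path that starts at
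$p$ and has label $y$.

Take $\tau=1$ and $J=\sum_{x\in X}xfF$ in~\eqref{e:aug}. The middle map is then
the boundary map of $\Gamma_X$, so $H_1(\Gamma_X)\cong J/J\omega_1$. In
particular $\R\cong H_1(\Gamma)$ as $\ZM$-modules.

\begin{lemma}\label{l:span}
Under this isomorphism the coset of $xf$ corresponds to the cycle
$c(\overline1,xu)-c(\overline1,xv)$. These cycles, for $x\in X$, span the
abelian group $H_1(\Gamma_X)$.
\end{lemma}

\begin{proof}
The first statement follows from the identity
$a_1\cdots a_j-1=\sum_ia_1\cdots a_{i-1}(a_i-1)$. The second holds because
$xfy-xf\in J\omega_1$ for all $x\in X$ and $y\in A^*$.
\end{proof}

\section{The results and an outline of the proof}\label{s:outline}

Here are the full forms of Theorems~A and~B.

\begin{theorem}[Theorem~A]\label{t:A}
For any finite alphabet $A$ and any $u,v\in A^*$, the monoid
$\lb A\mid u=v\rb$ is of types $\FP_\infty$ and $\F_\infty$, both on the left
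and on the right.
\end{theorem}

From now on $z$ denotes the longest border. Every border is a prefix of every
longer one. Following Kobayashi, we call the relation \emph{subspecial} if
$z=v$. This includes the case where $v$ is empty.

\begin{theorem}[Theorem~B]\label{t:B}
Suppose that the relation is subspecial and $u=vt$ with $t$ primitive, or that
it is not subspecial and $z$ is empty. Then attaching $2$-cells to $\Gamma$
gives a left equivariant classifying space, and the left and right cohomological
and geometric dimensions of $M$ are at most $2$. In every other case all four
dimensions are infinite.
\end{theorem}

Both follow quickly from the next result, together with~\eqref{e:rel}.

\begin{theorem}\label{t:structure}
\leavevmode
\begin{enumerate}
\item Suppose that the relation is subspecial, and write $u=vt^n$ with $t$
primitive. Then $\ZM[v]$ is projective, right multiplication by $[t]$ defines a
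free action of the cyclic group $C_n$ on $M[v]$, and $\R$ is isomorphic to the
module $\Z(M[v]/C_n)$ with $\Z$-basis the set of orbits.
\item Suppose that the relation is not subspecial and has exactly $k$ non-empty
borders. Then $\R\cong\ZM[z]$, and there are left ideals
\[
0=K_0\subseteq K_1\subseteq\dots\subseteq K_{k+1}=\ZM
\]
with $K_i/K_{i-1}\cong\R$ for $1\leq i\leq k+1$.
\end{enumerate}
\end{theorem}

\subsubsection*{The subspecial case}
For finite $X$ the group $H_1(\Gamma_X)$ is spanned by finitely many closed
paths labelled $t^n$. A count shows that its rank is at least the number of
these paths, taken up to rotation, so they form a basis. Letting $X$ grow
gives~(1), and hence a periodic projective resolution of $\R$.

\subsubsection*{The non-subspecial case}
We list the linear relations among the elements $xfy$. The list shows that
$I/I\omega_\tau\cong\ZM[z]$ for \emph{both} values of $\tau$. For $\tau=1$ this
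module is $\R$. For $\tau=0$ it is the annihilator of the last letter of $z$, if
there is one. It follows that the annihilators of the borders form the chain
in~(2). So $\R$ has a syzygy $K_k$ built from copies of $\R$, and each property
$\FP_j$ of $\R$ implies the next.

\section{The subspecial case}\label{s:subspecial}

In this section the relation is subspecial and $u=vt^n$, with $t$ primitive and
$n\geq1$.

\subsection*{Counting cycles}
A \emph{periodic orbit} in $\Gamma_X$ is a set of vertices
$\{p,pt,\dots,pt^{d-1}\}$ with $d\geq1$ and $pt^d=p$. Its \emph{rays} are the
infinite paths with label $t^\infty=ttt\cdots$ that start in it, together with
the paths obtained from these by deleting finitely many initial edges. The shift
$\sigma$, which deletes the first edge, cyclically permutes the finitely many
rays of an orbit. Their labels are precisely the suffixes of $t^\infty$.

Since $t$ is primitive, deleting $j$ letters from the front of $t^\infty$ leaves
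it unchanged only if $|t|$ divides $j$. An orbit is therefore the set of initial
vertices of those of its rays that have label $t^\infty$. Consequently distinct
orbits have no ray in common.

\begin{lemma}\label{l:count}
Let $\Delta$ be the finite subgraph of $\Gamma_X$ traversed by the rays of
$\ell$ distinct periodic orbits. Then $\rank H_1(\Delta)\geq\ell$.
\end{lemma}

\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being trivial. Let $S$ be the set
of rays of the given orbits. Order $A$, and compare rays by the lexicographic
order of their labels. Distinct rays with the same initial vertex have distinct
labels. Let $S_0$ consist of the least ray of $S$ starting at each vertex of
$\Delta$, and let $S_1$ consist of the least ray of $S$ starting with each edge
of $\Delta$. Then $S_0\subseteq S_1$, and $\Delta$ has $|S_0|$ vertices and
$|S_1|$ edges. Hence
\[
|S_1\setminus S_0|\leq\rank H_1(\Delta).
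\]
Moreover, $\sigma r\in S_0$ implies $r\in S_1$. Indeed, if $r'$ is smaller than
$r$ and has the same first edge, then $\sigma r'$ is smaller than $\sigma r$ and
has the same initial vertex.

Each orbit has a ray in $S_0$, namely any of its rays labelled by the least
suffix of $t^\infty$. Suppose that each orbit also has a ray outside $S_0$. Then
each has a ray $r\notin S_0$ with $\sigma r\in S_0$. These $\ell$ rays lie in
$S_1\setminus S_0$, and we are done.

Otherwise some orbit has all of its rays in $S_0$. Let $r$ be one of them that
is labelled by the greatest suffix of $t^\infty$. Among the rays of $S$ with its
initial vertex, $r$ is both least and greatest, so it is the only one. Its first
edge therefore lies outside the subgraph $\Delta'$ traversed by the rays of the
other $\ell-1$ orbits. This edge lies on a closed directed path in $\Delta$, so
$\rank H_1(\Delta)>\rank H_1(\Delta')\geq\ell-1$.
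\end{proof}

\subsection*{The relation module}
The first assertion of the next lemma, with its proof, is
\cite[Proposition~5.1]{GS}.

\begin{lemma}\label{l:idempotent}
We have $M[v]=Me$ for an idempotent $e$. Right multiplication by $[t]$ maps
$M[v]$ to itself, and its $n$th power is the identity there.
\end{lemma}

\begin{proof}
Put $w=t^n$ and write $u=vw=w'v$. Then $vw^j=(w')^jv$ for all $j$, so for large
$j$ we have $w^j=yv$ for some word $y$. Now $[v]=[vw^j]=[vyv]$, so $e=[yv]$ is
idempotent and $M[v]=Me$. Since $t$ commutes with $w^j$ we have $yvt=tyv$, so
$vt$ ends in $v$. Finally $[vt^n]=[v]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:structure}(1)]
By Lemma~\ref{l:idempotent}, the module $\ZM[v]=\ZM e$ is projective and $C_n$
acts on $M[v]$, commuting with the left action of $M$.

Let $X$ be finite. The vertices $\overline{xv}$ of $\Gamma_X$ with $x\in X$ are
fixed by $t^n$. Let $O_1,\dots,O_\ell$ be the distinct periodic orbits
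containing them. The cycle $c_i=c(p,t^n)$ is the same for all $p\in O_i$. Since
\[
c(\overline1,xu)-c(\overline1,xv)=c(\overline{xv},t^n),
\]
Lemma~\ref{l:span} shows that $c_1,\dots,c_\ell$ span $H_1(\Gamma_X)$. This
group is free abelian and contains the first homology of every subgraph, so its
rank is at least $\ell$ by Lemma~\ref{l:count}. Hence the $c_i$ form a basis.
Also $c_i$ is $n/|O_i|$ times an integral cycle, so $|O_i|=n$.

Now let $[x_1v],\dots,[x_jv]$ lie in distinct orbits of $C_n$ on $M[v]$. An
equality in $M$ follows from finitely many applications of the relation. So
there is a finite set $X$, containing $x_1,\dots,x_j$, such that any two
prefixes of the words $x_1u,\dots,x_ju$ that are equal in $M$ are
$\sim_X$-equivalent. The natural map $\Gamma_X\to\Gamma$ is then injective on
the union of the paths from $\overline1$ labelled by these words. The vertices
$\overline{x_iv}$ lie in distinct periodic orbits, since their images do. By the
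previous paragraph, the orbit of each $[x_iv]$ has $n$ elements and the cycles
$c([x_iv],t^n)$ in $\Gamma$ are linearly independent.

Thus the action is free, and $m\mapsto c(m,t^n)$ induces an injective
$\ZM$-homomorphism $\Z(M[v]/C_n)\to H_1(\Gamma)$. It is onto by
Lemma~\ref{l:span}.
\end{proof}

Put $P=\ZM[v]$ and $N=1+t+\dots+t^{n-1}$. We have shown that $P$ is a free right
$\Z C_n$-module and that $\R\cong P\otimes_{\Z C_n}\Z$. Tensoring $P$ with the
standard periodic resolution of $\Z$ over $\Z C_n$ gives a resolution
\begin{equation}\label{e:periodic}
\cdots\xrightarrow{\ t-1\ }P\xrightarrow{\ N\ }P\xrightarrow{\ t-1\ }P
\longrightarrow\R\longrightarrow0
\end{equation}
by finitely generated projective $\ZM$-modules.

\section{The relation module in the non-subspecial case}\label{s:relation}

In this section and the next the relation is not subspecial, so
$|z|<|v|\leq|u|$. Call $(g,h)\in F\times F$ a \emph{basic pair} if either
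\begin{itemize}
\item[(a)] $g=fw$ and $h=wf$ for some word $w$; or
\item[(b)] $gs=f=sh$ for some border $s$.
\end{itemize}
In both cases $gf=fh$. Let $Q$ be the subgroup of $F\otimes_\Z F$ spanned by the
elements $xg\otimes y-x\otimes hy$, with $x,y\in A^*$ and $(g,h)$ basic.

\begin{lemma}\label{l:identities}
The kernel of the map $\partial\colon F\otimes_\Z F\to F$ given by
$\partial(x\otimes y)=xfy$ is $Q$.
\end{lemma}

\begin{proof}
Clearly $Q\subseteq\ker\partial$. Let $\lambda$ be the longest common prefix of
$u$ and $v$, and let $\rho$ be their longest common suffix. The statement is
invariant under reversing all words and exchanging the tensor factors, so we may
assume that $|\lambda|\leq|\rho|$. Then $|\lambda|<|v|$, since $v$ is not a
border. Hence $u=\lambda u_1$ and $v=\lambda v_1$, where $u_1$ and $v_1$ are
non-empty and begin with different letters.

Consider the graph with vertex set $A^*$ and an edge $x\otimes y$ from $xvy$ to
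$xuy$ for all $x,y\in A^*$. Its boundary map is $\partial$. Observe that
\begin{equation}\label{e:prefix}
\text{the longest common prefix of the two ends of $x\otimes y$ is $x\lambda$.}
\end{equation}
In this proof paths may cross edges in either direction. Call two paths with the
same initial and terminal vertices \emph{equivalent} if their $1$-chains differ
by an element of $Q$. Call a path \emph{taut} if no shorter path is equivalent
to it. Subpaths of taut paths are taut.

\smallskip
\noindent\textbf{Claim 1.} \emph{Suppose that a path has the form}
\begin{equation}\label{e:detour}
xvy\longrightarrow xuy\longrightarrow\cdots\longrightarrow xuy'
\longrightarrow xvy',
\end{equation}
\emph{where the outer edges are $x\otimes y$ and $x\otimes y'$, and every vertex
of the middle part begins with $xu$. Then it is not taut. The same holds with
$u$ and $v$ interchanged.}
\smallskip

Let $x'\otimes y''$ be an edge of the middle part. By~\eqref{e:prefix} we have
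$x'\lambda=xuw$ for some word $w$. As $|\lambda|\leq|u|$, we can write $x'=xr$
with $uw=r\lambda$. As $|\lambda|\leq|\rho|$, the word $vw$ also ends in
$\lambda$, say $vw=r'\lambda$. So our edge is the top of a square
\[
\begin{CD}
xuwv_1y'' @>{xr\otimes y''}>> xuwu_1y''\\
@A{x\otimes wv_1y''}AA @AA{x\otimes wu_1y''}A\\
xvwv_1y'' @>{xr'\otimes y''}>> xvwu_1y''
\end{CD}
\]
whose boundary is $xg\otimes y''-x\otimes hy''$, with $g=r-r'$ and
$h=w(u_1-v_1)$. The pair $(g,h)$ is basic. Indeed, if $|w|\geq|\lambda|$, then
$w=w_0\lambda$ and $(g,h)=(fw_0,w_0f)$. Otherwise $\lambda=sw$, $u=rs$ and
$v=r's$ for some word $s$; then $s$ is a border and $gs=f=sh$.

Consecutive squares share a vertical edge, and the first and last vertical edges
are the outer edges of~\eqref{e:detour}. So the bottom edges form a path that is
equivalent to~\eqref{e:detour} and has two edges fewer. (If the middle part has
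no edges, the outer edges cancel.) The argument is symmetric in $u$ and $v$, so
Claim~1 is proved.

\smallskip
\noindent\textbf{Claim 2.} \emph{A common prefix of the two ends of a taut path
is a prefix of all its vertices.}
\smallskip

Take a shortest counterexample, and let $q$ be the longest common prefix of all
its vertices. For some letter $a$, both ends lie in $qaA^*$ but some vertex does
not. Choose an edge on which the path leaves $qaA^*$, and the next edge on which
it returns. By~\eqref{e:prefix} these edges are $x\otimes y$ and $x\otimes y'$
with $x\lambda=q$, and $a$ is the first letter of exactly one of $u_1$ and
$v_1$. By symmetry, say it is that of $v_1$. The subpath that begins and ends
with these two edges then has the shape~\eqref{e:detour}. Its middle part is
taut and shorter than our counterexample, so all the vertices of that part begin
with $xu$. This contradicts Claim~1, and proves Claim~2.

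\smallskip
A closed path at a vertex $p$ is equivalent to a taut one, all of whose vertices
begin with $p$ by Claim~2. By~\eqref{e:prefix}, neither end of an edge is a
prefix of the other, so this taut path has no first edge. Hence the $1$-chain of
every closed path lies in $Q$. These chains span $\ker\partial$.
\end{proof}

Since $u$ and $v$ are non-empty, $I$ is contained in $\omega_0$ as well as in
$\omega_1$.

\begin{proposition}\label{p:both}
For $\tau=0$ and for $\tau=1$ there is an isomorphism of $\ZM$-modules
$I/I\omega_\tau\to\ZM[z]$ sending the coset of $f$ to $[z]$.
\end{proposition}

\begin{proof}
Let $(g,h)$ be a basic pair. Then $gz\in I$, because every border is a prefix of
$z$. Also $h$ is a difference of two non-empty words, because $|z|<|v|$, and so
$h\in\omega_\tau$. Therefore the map
\[
F\otimes_\Z F\longrightarrow\ZM[z],\qquad
\alpha\otimes\beta\longmapsto\pi_\tau(\beta)[\alpha z],
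\]
vanishes on $Q$. By Lemma~\ref{l:identities} it induces a left $F$-linear map on
the image $I$ of $\partial$, sending $\alpha f\beta$ to
$\pi_\tau(\beta)[\alpha z]$. This map is onto and kills $I\omega_\tau$.

It remains to prove injectivity. Every element of $I/I\omega_\tau$ has a
representative $\alpha f$ with $\alpha\in F$. Write $f=zh$, so that
$h\in\omega_\tau$. If $[\alpha z]=0$, then
$\alpha f=(\alpha z)h\in I\omega_\tau$.
\end{proof}

\section{Filtering the monoid ring and completing the proof of Theorem~A}
\label{s:filtration}

For a word $p$, let $\ann(p)=\{\alpha\in\ZM\mid\alpha[p]=0\}$.

\begin{lemma}\label{l:letter}
Suppose that $z$ is non-empty with last letter $a$, and write $f=f'a$. Then
$\ann(a)=\ZM[f']\cong\R$.
\end{lemma}

\begin{proof}
By~\eqref{e:aug} with $\tau=0$, the kernel of the map $\ZM^A\to\ZM$,
$(\alpha_b)\mapsto\sum_b\alpha_b[b]$, is isomorphic to $I/I\omega_0$. By
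Proposition~\ref{p:both} it is isomorphic to $\R$ and is generated by the image
of $f$. This image has $[f']$ in coordinate $a$ and zero elsewhere. So the kernel
lies in coordinate $a$, where it equals both $\ann(a)$ and $\ZM[f']$.
\end{proof}

\begin{lemma}\label{l:prefix}
Let $p$ be a prefix of $z$, and let $s$ be the longest border with
$|s|\leq|p|$. Then $\ann(p)=\ann(s)$.
\end{lemma}

\begin{proof}
As $s$ is a prefix of $p$, there is a surjection $M[s]\to M[p]$ given by
$[xs]\mapsto[xp]$. It suffices to prove that it is injective, for then so is its
linear extension. Suppose that $[xp]=[x'p]$. Since $u$ and $v$ both end in $z$,
applying the relation to a word never changes its last $|p|$ letters. It is
therefore enough to treat a single application, say $xp=x_1uy$ and $x'p=x_1vy$.

If $|y|\geq|p|$, then $[x]=[x']$. Otherwise $p=s'y$, where $s'$ is a common
suffix of $u$ and $v$. Being a prefix of $z$, the word $s'$ is a border, and
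hence is a prefix of $s$. Moreover $[xs']=[x_1u]=[x_1v]=[x's']$. In both cases
$[xs]=[x's]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:structure}(2)]
List the borders as $s_0,s_1,\dots,s_k=z$ in order of increasing length, so that
$s_0$ is empty. Put $K_i=\ann(s_i)$ for $i\leq k$, and $K_{k+1}=\ZM$. These left
ideals form a chain with $K_0=0$. By Proposition~\ref{p:both},
$K_{k+1}/K_k\cong\ZM[z]\cong\R$.

Let $1\leq i\leq k$, and let $a$ and $f'$ be as in Lemma~\ref{l:letter}. Write
$s_i=pa$ and $f=gs_i$, so that $f'=gp$. Right multiplication by $[p]$ is a
homomorphism $K_i\to\ann(a)$. It is onto, because it sends $[g]\in K_i$ to the
generator $[f']$. Its kernel is $\ann(p)$, which is $K_{i-1}$ by
Lemma~\ref{l:prefix}. Hence $K_i/K_{i-1}\cong\ann(a)\cong\R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
We show that $\R$ is of type $\FP_\infty$. If $u$ and $v$ are the same word,
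then~\eqref{e:rel} holds with $\R=0$. If the relation is subspecial, we have the
resolution~\eqref{e:periodic}. Otherwise apply Theorem~\ref{t:structure}(2). The
module $\R\cong\ZM/K_k$ is of type $\FP_0$. If it is of type $\FP_j$, then so is
$K_k$, which is an iterated extension of $k$ copies of $\R$. Then $\ZM/K_k$ is of
type $\FP_{j+1}$. By induction $\R$ is of type $\FP_j$ for every $j$, and so of
type $\FP_\infty$.

By~\eqref{e:rel}, $M$ is of type left-$\FP_\infty$. Being finitely presented, it
is of type left-$\F_\infty$. The opposite monoid is again a one-relator monoid,
which gives the right-handed statements.
\end{proof}

\section{Cohomological and geometric dimension}\label{s:cd}

The $2$-complex below is the one used in~\cite[Theorem~6.6]{GS}. The case left
open in that paper is settled in the last paragraph of the proof.

\begin{proof}[Proof of Theorem~\ref{t:B}]
If $u=vw=w'v$, then the words $w$ and $w'$ are conjugate, so one is primitive if
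and only if the other is. The hypotheses are thus invariant under reversal, and
we need only consider the left dimensions.

Suppose that we are in one of the two cases named in the theorem. Then $M[z]=Me$
for an idempotent $e$, by Lemma~\ref{l:idempotent} in the first case and
trivially in the second. Write $u=zu'$ and $v=zv'$. Form $Y$ by attaching
$M[z]\times B^2$ to $\Gamma$, the cell at $m$ being bounded by the paths from
$m$ labelled $u'$ and $v'$. The paths from $1$ labelled $xuy$ and $xvy$ are
homotopic across the cell at $[xz]$. So any two directed paths from $1$ with the
same end are homotopic in $Y$. As $\Gamma$ has a spanning tree directed away
from $1$, it follows that $Y$ is simply connected. The boundary map
$C_2(Y)=\ZM[z]\to H_1(\Gamma)\cong\R$ sends $[z]$ to the coset of $f$. It is an
isomorphism, by the proof of Theorem~\ref{t:structure}(1) with $n=1$, or by
Proposition~\ref{p:both}. Hence $Y$ is acyclic, and so contractible. It is
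therefore a left equivariant classifying space of dimension $2$.

In the remaining cases it suffices, by~\eqref{e:rel}, to show that $\R$ has
infinite projective dimension. Suppose first that the relation is subspecial and
$u=vt^n$ with $t$ primitive and $n\geq2$. Tensoring~\eqref{e:periodic} with the
trivial right module $\Z$ turns each $P$ into $\Z$, and the maps $t-1$ and $N$
into $0$ and $n$. So $\Tor_j^{\ZM}(\Z,\R)\cong\Z/n\Z\neq0$ for all odd $j$.

Suppose finally that the relation is not subspecial and has $k\geq1$ non-empty
borders. Assume that $\R$ has finite projective dimension. Since $\R$ is of type
$\FP_\infty$, the Euler characteristic
\[
\chi(V)=\sum_{j\geq0}(-1)^j\dim_\Q\Tor_j^{\ZM}(\Q,V)
\]
is a well-defined integer for $V=\R$. By the long exact sequence for $\Tor$, it
is defined and additive on iterated extensions of copies of $\R$.
Theorem~\ref{t:structure}(2) now gives
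\[
1=\chi(\ZM)=(k+1)\chi(\R),
\]
which is impossible.
\end{proof}

\end{document}
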